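\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{{\mathbb E}}
\newcommand{\Pro}{{\mathbb P}}
\newcommand{\Cov}{{\mathbb C}{\rm ov}}
\newcommand{\MAJ}{\mathrm{MAJ}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title{Volatility of iterated 3-majority and the AND/OR tree: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let the bits of a Boolean function be resampled independently at rate one, and count the changes of the output in unit time. Jonasson and Steif proved that for iterated 3-majority of depth $n$, with bits of mean $1/2-n^\alpha(2/3)^n$, this count tends in probability to infinity if $\alpha<\log(3/2)/\log 2$ and to zero if $\alpha>\log(3/2)/\log 2$. We give a short elementary proof, which also settles the case of equality. It rests on a covariance bound that does not depend on the bias. We also give a short proof of their theorem that the AND/OR function on the binary tree is Type 2 semi-volatile.
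\end{abstract}

\noindent{\em AMS Subject classification:\/ 60K99} \\
\noindent{\em Key words and phrases:\/ Boolean function, volatility, iterated majority, AND/OR tree} \\
\noindent{\em Short title: Short proofs of volatility}

\section{Introduction}

Consider Boolean functions $f_n:\{0,1\}^{m_n}\to\{0,1\}$ and parameters $p_n\in(0,1)$. Let $X^{(n)}(t)$ be the stationary process on $\{0,1\}^{m_n}$ in which each bit, independently and at rate $1$, is replaced by a fresh Bernoulli($p_n$) variable. Write $C_n$ for the number of jumps of $t\mapsto f_n(X^{(n)}(t))$ in $[0,1]$. The following terms were introduced by Jonasson and Steif \cite{JS}.

\begin{definition}
With respect to $\{p_n\}$, the sequence $\{f_n\}$ is {\em lame} if $\Pro(C_n=0)\to1$, and {\em volatile} if $\Pro(C_n<M)\to0$ for every $M$.
\end{definition}

\begin{definition}\label{def.semi}
With respect to $\{p_n\}$, the sequence $\{f_n\}$ is {\em semi-volatile} if
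\[
\liminf_{n\to\infty}\Pro(C_n=0)>0
\quad\mbox{and}\quad
\lim_{M\to\infty}\liminf_{n\to\infty}\Pro(C_n>M)>0.
\]
It is then of {\em Type 2} if $\limsup_n\Pro(1\le C_n\le k)>0$ for some $k$.
\end{definition}

Two theorems of \cite{JS} have long proofs there, each filling a section, and we reprove both in full. (The theorem of \cite{JS} on percolation on trees is deduced there from earlier literature, and we do not revisit it.)

The first is our main subject. Place $3^n$ bits at the leaves of the ternary tree of depth $n$, and give every other vertex the majority value of its three children. The value of the root is the {\em iterated 3-majority} function. Put $\alpha_0:=\log(3/2)/\log2$.

\begin{theorem}\label{thm.maj}
Fix a real $\alpha$ and let $p_n=1/2-n^\alpha(2/3)^n$ for large $n$. Iterated 3-majority is volatile if $\alpha<\alpha_0$ and lame if $\alpha\ge\alpha_0$.
\end{theorem}

For $\alpha\ne\alpha_0$ this is Theorem 1.25 of \cite{JS}. The endpoint $\alpha=\alpha_0$ is not covered there.

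As in \cite{JS}, lameness comes from a first moment and volatility from a second moment. The hard part in \cite{JS} is to show that the probability of output $1$ at two times is close to the square of the probability at one time. This is done by following the two probabilities together through three ranges of levels. Here that analysis is not needed. The covariance at any bias is bounded by the covariance at $p=1/2$, and one inequality, valid at every level, shows that its time integral is exponentially small in $n$. Volatility then follows as soon as the probability of output $1$ is $e^{-o(n)}$. To estimate that probability we use an exact factorization, which removes the error terms that come from linearizing its recursion.

\medskip\noindent
{\bf Remark.} Recursion (\ref{eq.c}) below is the two-time recursion of \cite{JS} in other variables. Its unbiased case is familiar from work on noise sensitivity \cite{BKS,MO}. Dividing the levels into those where the bias grows geometrically and those where the error probability is squared goes back at least to Valiant \cite{V}, and is also done in \cite{JS}. Ahlberg and Steif \cite{AS} proved the corresponding tail estimates for the limit law of the threshold of iterated majority.

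\medskip
We turn to the second function. Each of the $2^{n+1}-1$ vertices of the binary tree of depth $n$ carries a bit, read as an OR-gate if it is $1$ and as an AND-gate if it is $0$. A leaf applies its gate to the pair $(0,1)$, and any other vertex applies its gate to the outputs of its children. The output of the root is the {\em AND/OR function}. As in Section 4 of \cite{JS}, all the gates evolve. The next result is Theorem 1.26 of \cite{JS}.

\begin{theorem}\label{thm.andor}
For $p_n\equiv1/2$, the AND/OR function is Type 2 semi-volatile. The probability that it equals $1$ throughout $[0,1]$ is bounded away from $0$ and $1$.
\end{theorem}

The hard part in \cite{JS} is to show that the second moment of the number of changes is $O(n^2)$. It uses quantitative estimates for the nonlinear recursion of the two-time correlation. We need no such estimates. The second moment turns out to be controlled by the integral of the {\em derivative} of the correlation, and this integral is at most $1$ in absolute value.

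\medskip\noindent
{\bf Remarks.} (i). The plan of that proof is taken from \cite{JS}. This includes the use of the Paley--Zygmund inequality, the bound (\ref{eq.q}), the idea that one subtree can take over from the other, and the argument for Type 2. We let the takeover happen only at the midpoint of the time interval, which avoids the integral inequality of \cite{JS}.\\
(ii). The derivative of the correlation is known to count the bits that are pivotal at both times; see Tassion and Vanneuville \cite[Proposition 3.2]{TV}. This helps to explain why it appears, but we do not use the formula.\\
(iii). Forsstr\"om \cite{F} and Long \cite{L} have since proved general theorems showing that $\{C_n\}$ is not tight, for nondegenerate functions whose bits all have the same influence. These give neither theorem above: the first function is degenerate for $\alpha>0$, and the second has very unequal influences.

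\medskip
We finish the introduction with four routine facts. Fix one Boolean function $f$ of $m$ bits and drop the index $n$. From now on outputs are coded as $\pm1$. Put
\[
F(t):=2f(X(t))-1,\qquad \mu:=\E[F(0)],\qquad c(t):=\Cov(F(0),F(t)),
\]
and let $v:=c(0)=1-\mu^2$. A bit is {\em pivotal} if flipping it changes the output.

\begin{lemma}\label{lem}
(i). $\E[C]\le mv$.\\
(ii). If $v>0$, then for every integer $M\ge1$,
\[
\Pro(C<M)\le \frac{8M^2}{v^2}\int_0^1|c(t)|\,dt.
\]
(iii). $\Pro(F\mbox{ is constant on }[0,2t])\ge\Pro(F\mbox{ is constant on }[0,t])^2$.\\
(iv). Let $p=1/2$, let $Z(t)$ be the number of pivotal bits at time $t$, and let $z:=\E[Z(0)]$. Then
\[
\E[C]=\frac z2,\qquad \E[C^2]\le z+\int_0^1e^{-t}\,\E[Z(0)Z(t)]\,dt.
\]
\end{lemma}

Theorem \ref{thm.maj} uses only (i) and (ii), and Theorem \ref{thm.andor} only (iii) and (iv). The arguments for (i) and (iii) occur in \cite{JS}. Part (ii) is the second moment method for occupation times, as used in dynamical percolation \cite{HPS,SS}. An exact formula for the second moment in (iv) is given in \cite{F}.

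\section{Proof of the general estimates}

{\em Proof of Lemma \ref{lem}.}\,\,
(i). The expected number of resamplings in $[0,1]$ is $m$. Given their times and locations, the configurations just before and just after each of them have the stationary law. The output can change only if one of these two configurations gives the less likely output. This has probability at most $2\cdot\frac12(1-|\mu|)\le v$.

(ii). Cut $[0,1]$ into $M$ equal intervals. If $C<M$, then $F$ is constant on one of them. The average of $F$ over that interval is $\pm1$, so it differs from its mean $\mu$ by at least $1-|\mu|\ge v/2$. The average over any given interval has variance
\[
M^2\int_0^{1/M}\!\!\int_0^{1/M}c(|s-t|)\,ds\,dt\le 2M\int_0^1|c(t)|\,dt.
\]
Apply Chebyshev's inequality and a union bound.

(iii). Let $h$ be the conditional probability, given $X(t)$, that $F$ is constant on $[0,t]$. By reversibility and the Markov property, the claim reads $\E[h^2]\ge\E[h]^2$.

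(iv). Each bit flips at rate $1/2$, so the changes of $F$ form a counting process with bounded intensity $Z(t-)/2$. Put $\Lambda:=\frac12\int_0^1Z(t)\,dt$. The standard compensation identities for such a process (see \cite{B}) are $\E[C]=\E[\Lambda]$ and $\E[(C-\Lambda)^2]=\E[\Lambda]$. Hence $\E[C]=z/2$ and
\[
\E[C^2]\le2\E[\Lambda]+2\E[\Lambda^2]=z+\int_0^1(1-t)\,\E[Z(0)Z(t)]\,dt.
\]
Finally, $1-t\le e^{-t}$.
\hfill$\Box$

\section{Proof of the cutoff for iterated 3-majority}

{\em Proof of Theorem \ref{thm.maj}.}\,\,
Fix $n$. Let $\mu_k$, $v_k$ and $c_k=c_k(t)$ be the quantities $\mu$, $v$ and $c(t)$ for the tree of depth $k$, with the parameter $p_n$ held fixed. Thus
\[
1-v_0=4n^{2\alpha}(4/9)^n,\qquad c_0=e^{-t}v_0.
\]
For inputs in $\{-1,1\}$ we have
\begin{equation}\label{eq.maj}
\MAJ(x_1,x_2,x_3)=\tfrac12(x_1+x_2+x_3-x_1x_2x_3).
\end{equation}
In the tree of depth $k+1$, write the values of the children of the root as $\mu_k+\xi_i$, where $\xi_1,\xi_2,\xi_3$ are independent centered processes. By (\ref{eq.maj}), the centered value of the root is
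\[
\tfrac12\Bigl(v_k\sum_i\xi_i-\mu_k\sum_{i<j}\xi_i\xi_j-\xi_1\xi_2\xi_3\Bigr).
\]
Distinct monomials in the $\xi_i$ are uncorrelated, also at different times. Therefore
\begin{equation}\label{eq.c}
c_{k+1}=\tfrac14\bigl(3v_k^2c_k+3(1-v_k)c_k^2+c_k^3\bigr).
\end{equation}

\medskip\noindent
{\bf The covariance.}
By (\ref{eq.c}) and Cauchy--Schwarz, $0<c_k\le v_k\le1$. Hence $v_k^2+(1-v_k)c_k\le1$, and we obtain a bound in which the bias no longer appears:
\[
c_{k+1}\le\tfrac14(3c_k+c_k^3)=c_k\bigl(1-\tfrac14(1-c_k^2)\bigr).
\]
Since $(1-x)^{-2}\ge1+2x$ for $0\le x<1$, this gives
\[
c_{k+1}^{-2}-1\ge\tfrac32\,(c_k^{-2}-1).
\]
As $c_0^{-2}-1\ge e^{2t}-1\ge t$, it follows that $c_n(t)\le(2/3)^{n/2}t^{-1/2}$. By Lemma \ref{lem}(ii),
\begin{equation}\label{eq.vol}
\Pro(C_n<M)\le16M^2\,(2/3)^{n/2}\,v_n^{-2}.
\end{equation}

\medskip\noindent
{\bf The variance.}
At $t=0$, recursion (\ref{eq.c}) becomes
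\begin{equation}\label{eq.v}
v_{k+1}=\tfrac14v_k^2(3+v_k),\qquad\mbox{that is,}\qquad
1-v_{k+1}=\tfrac14(1-v_k)(2+v_k)^2.
\end{equation}
For $0<v\le1$,
\[
\frac{(2+v)^2}{4}\le\frac94\le\frac{(2+v)^2}{v(3+v)},
\]
the second inequality being $(1-v)(16+5v)\ge0$. So each step multiplies $1-v_k$ by at most $9/4$, and multiplies $(1-v_k)/v_k$ by at least $9/4$. For an integer $0\le\ell\le n$, put
\[
y:=(9/4)^{n-\ell}(1-v_0)=4n^{2\alpha}(2^\ell)^{-2\alpha_0}.
\]
After $n-\ell$ steps we then have
\begin{equation}\label{eq.first}
1-y\le v_{n-\ell}\le(1+y)^{-1}.
\end{equation}
By (\ref{eq.v}) we also have $v_{k+1}\le v_k^2$ and $\frac34v_{k+1}\ge(\frac34v_k)^2$. Using these for the last $\ell$ steps,
\begin{equation}\label{eq.last}
\bigl(\tfrac34v_{n-\ell}\bigr)^{2^\ell}\le v_n\le (v_{n-\ell})^{2^\ell}.
\end{equation}

\medskip\noindent
{\bf The case $\alpha<\alpha_0$.}
Choose $\beta\in(0,1)$ with $\alpha<\alpha_0\beta$, and let $\ell=\lceil\beta\log_2n\rceil$. For large $n$ we have $y\le4n^{2(\alpha-\alpha_0\beta)}\le1/3$. By (\ref{eq.first}) and (\ref{eq.last}), $v_n\ge2^{-2^\ell}\ge4^{-n^\beta}$. Since $\beta<1$, the right side of (\ref{eq.vol}) tends to $0$ for every $M$. This is volatility.

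\medskip\noindent
{\bf The case $\alpha\ge\alpha_0$.}
Let $\ell=\lceil\log_2n\rceil$, so that $2^\ell=xn$ with $1\le x<2$. Since $2\alpha_0>1$,
\[
xy\ge4x^{1-2\alpha_0}\ge4\cdot2^{1-2\alpha_0}=32/9>3.
\]
By (\ref{eq.first}), (\ref{eq.last}) and Bernoulli's inequality,
\[
v_n\le(1+y)^{-xn}\le(1+xy)^{-n}\le4^{-n}.
\]
Lemma \ref{lem}(i) gives $\E[C_n]\le(3/4)^n$, and hence lameness.
\hfill$\Box$

\section{Proof of semi-volatility for the AND/OR tree}

{\em Proof of Theorem \ref{thm.andor}.}\,\,
Code OR as $1$ and AND as $-1$, and let $F_n$ be the $\pm1$-valued output process at depth $n$. Then $F_0$ is a single gate, and
\begin{equation}\label{eq.F}
F_{n+1}=\MAJ(G,A,B)=\tfrac12(G+A+B-GAB).
\end{equation}
Here $G$ is the root gate, which flips at rate $1/2$, and $A$ and $B$ are the outputs of the two subtrees. These three processes are independent, and $A$ and $B$ are copies of $F_n$. By induction, $-F_n$ has the same law as $F_n$. We check the three conditions of Definition \ref{def.semi}.

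\medskip\noindent
{\bf Many changes.}
Let $Z_n(t)$ be the number of pivotal gates, and put
\[
z_n:=\E[Z_n(0)],\quad K_n(t):=\E[Z_n(0)Z_n(t)],\quad c_n(t):=\E[F_n(0)F_n(t)].
\]
An input of $\MAJ$ is pivotal exactly when the other two disagree. So, with $Z^A$ and $Z^B$ counting the gates pivotal for $A$ and for $B$,
\begin{equation}\label{eq.Z}
Z_{n+1}=\one_{\{A\ne B\}}+Z^A\one_{\{G\ne B\}}+Z^B\one_{\{G\ne A\}},\qquad Z_0=1.
\end{equation}
Thus $z_{n+1}=z_n+1/2$, and $z_n=1+n/2$.

Let $\theta_n:=\frac12(1+e^{-t}c_n(t))\ge0$. Since $\one_{\{G\ne B\}}=(1-GB)/2$, the probability that $G\ne B$ at both times $0$ and $t$ is $\theta_n/2$. Multiply (\ref{eq.Z}) at time $0$ by (\ref{eq.Z}) at time $t$ and take expectations. The terms containing $Z^A(0)Z^A(t)$ and $Z^B(0)Z^B(t)$ each contribute $\theta_nK_n/2$. Dropping the indicators bounds the sum of the other seven terms by $1+4z_n+2z_n^2\le4z_{n+1}^2$. Hence
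\begin{equation}\label{eq.K}
K_{n+1}\le\theta_nK_n+4z_{n+1}^2,\qquad K_0=1.
\end{equation}

The four terms in (\ref{eq.F}) are uncorrelated, also at different times, so
\[
c_{n+1}=\tfrac14\bigl(e^{-t}+2c_n+e^{-t}c_n^2\bigr),\qquad c_0=e^{-t}.
\]
In particular $c_n\ge0$. Differentiating in $t$, we find that $D_n:=-c_n'$ obeys a recursion with the same multiplier as (\ref{eq.K}):
\[
D_{n+1}=\theta_nD_n+\tfrac14e^{-t}(1+c_n^2)\ge\theta_nD_n+\tfrac14e^{-t},\qquad D_0=e^{-t}.
\]
It follows that $e^{-t}K_n\le16z_n^2D_n$ for all $n$. Indeed, this holds for $n=0$, and if it holds for $n$, then
\[
e^{-t}K_{n+1}\le16z_{n+1}^2\bigl(\theta_nD_n+\tfrac14e^{-t}\bigr)\le16z_{n+1}^2D_{n+1}.
\]
But $\int_0^1D_n\,dt=1-c_n(1)\le1$. Lemma \ref{lem}(iv) now gives $\E[C_n]=z_n/2$ and $\E[C_n^2]\le z_n+16z_n^2\le17z_n^2$. By the Paley--Zygmund inequality,
\begin{equation}\label{eq.many}
\Pro\Bigl(C_n>\frac{n+2}8\Bigr)=\Pro\bigl(C_n>\tfrac12\E[C_n]\bigr)\ge\frac{\E[C_n]^2}{4\E[C_n^2]}\ge\frac1{272}.
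\end{equation}

\medskip\noindent
{\bf No change.}
Let $q_n(t)$ be the probability that $F_n$ is not constant on $[0,t]$, and put $\Delta:=q_n(t)-q_n(t/2)\ge0$. By symmetry, $F_n\equiv1$ on $[0,t]$ with probability $u:=(1-q_n(t))/2$, and likewise $F_n\equiv-1$.

Suppose that $G$ is OR throughout $[0,t]$. Then $F_{n+1}$ is constant on $[0,t]$ in each of the following three disjoint cases.
\begin{itemize}
\item[(i)] On $[0,t]$ we have $A\equiv1$, or $B\equiv1$, or $A\equiv B\equiv-1$. This has probability $(2u-u^2)+u^2=1-q_n(t)$.
\item[(ii)] Neither $A$ nor $B$ is constant on $[0,t]$, but $A\equiv1$ on $[0,t/2]$ and $B\equiv1$ on $[t/2,t]$. By stationarity, this has probability $(\Delta/2)^2$.
\item[(iii)] Case (ii) holds with $A$ and $B$ exchanged.
\end{itemize}
The situation where $G$ is AND throughout is symmetric, and $G$ flips during $[0,t]$ with probability at most $t/2$. Hence
\[
q_{n+1}(t)\le q_n(t)+\tfrac12(t-\Delta^2).
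\]
We deduce by induction on $n$ that
\begin{equation}\label{eq.q}
q_n(t)\le4\sqrt t\qquad\mbox{for all }t>0.
\end{equation}
Only $t\le1/16$ needs proof, and $q_0(t)\le t/2$. If $\Delta\ge\sqrt t$, then $q_{n+1}(t)\le q_n(t)\le4\sqrt t$. Otherwise,
\[
q_{n+1}(t)\le q_n(t/2)+\sqrt t+t/2\le\bigl(2\sqrt2+1+\tfrac18\bigr)\sqrt t<4\sqrt t.
\]
This proves (\ref{eq.q}). In particular $q_n(1/64)\le1/2$, and six applications of Lemma \ref{lem}(iii) give $\Pro(C_n=0)\ge2^{-64}$. Together with (\ref{eq.many}), this is semi-volatility. By symmetry we also obtain the last assertion of the theorem:
\[
2^{-65}\le\Pro(F_n\equiv1\mbox{ on }[0,1])\le1/2.
\]

\medskip\noindent
{\bf Exactly one change.}
If $A\equiv1$ and $B\equiv-1$ on $[0,1]$, then $F_{n+1}=G$ there. Independently, $G$ flips exactly once with probability $\frac12e^{-1/2}$. So $\Pro(C_{n+1}=1)\ge2^{-131}e^{-1/2}$ for all $n$, and the sequence is of Type 2.
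\hfill$\Box$

\end{document}
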